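# Cassels–Tate duality for Abelian schemes over higher dimensional bases over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Away from the characteristic, Cassels–Tate duality holds over smooth projective bases of any dimension, up to a finite defect which is bounded independently of the constant field. We show that neither the defect nor the exclusion of the characteristic can be avoided.

## 1 Introduction

Let $X$ be a smooth projective geometrically connected variety of dimension $d\ge1$ over $k=\mathbf F_q$, of characteristic $p$, and let $\mathscr A/X$ be an Abelian scheme. Keller [Kel] introduced the Tate–Shafarevich group $Ш(\mathscr A/X)=\mathrm H^1(X,\mathscr A)$. For $d=1$, the Cassels–Tate pairing puts $Ш(\mathscr A/X)$ and $Ш(\mathscr A^\vee/X)$ in duality modulo their divisible subgroups. This article determines how much of that duality survives for $d\geq 2$.

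The closest earlier work is [Kel], section 4.5. There one assumes that $X$ contains an ample curve $C$ for which $\mathscr A(X)/\ell^m\to\mathscr A(C)/\ell^m$ is surjective, and pulls back the pairing from $C$. That argument shows that restriction to $C$ is injective. It does not give non-degeneracy, since a non-degenerate pairing can degenerate on subgroups.

In sections 2 and 3 we prove the following, with no hypothesis on curves in $X$. Write $X_n=X\times_k\mathbf F_{q^n}$, and write $M'$ for the prime-to-$p$ part of a torsion group $M$.

**Theorem A.** *An ample line bundle $L$ on $X$ determines pairings*
$$Ш(\mathscr A/X_n)'\times Ш(\mathscr A^\vee/X_n)'\to\mathbf Q/\mathbf Z\qquad(n\ge1).$$
*There is an integer $N\geq1$, independent of $n$, such that the left and right kernels contain the maximal divisible subgroups with finite index dividing $N$. For $d\ge2$, the same holds for a pairing $\mathrm{Br}(X_n)'\times\mathrm{Br}(X_n)'\to\mathbf Q/\mathbf Z$.*

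In section 4.1 we show that no pairing, however defined, can remove the defect.

**Theorem B.** *Let $k$ be any finite field, $d\ge2$, and let $G_1,G_2$ be any two finite Abelian groups. There are $X/k$ of dimension $d$ and $\mathscr A/X$ with*
$$Ш(\mathscr A/X)\cong G_1,\qquad Ш(\mathscr A^\vee/X)\cong G_2 .$$

In section 4.2 we show that the defect at $p$ can be unbounded.

**Theorem C.** *For every $p$ there are a power $q$ of $p$, a surface $X/\mathbf F_q$ and an Abelian scheme $\mathscr A/X$ of relative dimension $4$ such that*
$$|Ш(\mathscr A/X_n)|=q^{3n},\qquad |Ш(\mathscr A^\vee/X_n)|=q^{4n}\qquad\text{for all }n\ge1.$$

These results fall short of the main conjecture of [Kel], the finiteness of $Ш(\mathscr A/X)$. We neither prove nor assume it; see [EKQ] for its relation to the Tate conjecture.

The Bockstein construction of the pairing goes back to Tate's work on Brauer groups of surfaces [Tat]. The deep inputs to Theorem A are theorems of Deligne, Gabber, and Cadoret–Hui–Tamagawa. The bases in Theorems B and C come from constructions of Serre and Raynaud.

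**Notation.** The prime $\ell$ is always different from $p$. Cohomology is étale unless stated otherwise, and $\bar X=X\times_k\bar k$. For an Abelian group $M$, we write $\operatorname{Tors}M$ for its torsion subgroup, $M_{\rm div}$ for its maximal divisible subgroup, and $M_{\rm nd}=M/M_{\rm div}$. For an automorphism $\varphi$ of $M$, the invariants and coinvariants are $M^\varphi$ and $M_\varphi$. Cartier duals are denoted by $(-)^D$. We identify a line bundle with its first Chern class.

## 2 The hard Lefschetz theorem with integral coefficients

The aim of this section is Proposition 2.3. We work over $\bar k$ and omit Tate twists. We use the following known results.

**Theorem 2.1.** *Let $Y/\bar k$ be smooth, projective and connected of dimension $m$, and let $H$ be ample on $Y$.*

*(a) For $i\le m$, cup product with $H^{m-i}$ is an isomorphism $\mathrm H^i(Y,\mathbf Q_\ell)\to\mathrm H^{2m-i}(Y,\mathbf Q_\ell)$. If $Y_u$ is a smooth member of a Lefschetz pencil, then $\mathrm H^{m-1}(Y,\mathbf Q_\ell)$ is the space of monodromy invariants in $\mathrm H^{m-1}(Y_u,\mathbf Q_\ell)$.*

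*(b) The groups $\mathrm H^*(Y,\mathbf Z_\ell)$ are torsion-free for almost all $\ell$.*

*(c) Let $\mathscr Y\to U$ be smooth and proper, with $U/\bar k$ a smooth connected curve, and put $\Pi=\pi_1(U,u)$. For almost all $\ell$, the $\Pi$-module $\mathrm H^*(\mathscr Y_u,\mathbf F_\ell)$ is semisimple, and its invariants are the reduction of $\mathrm H^*(\mathscr Y_u,\mathbf Z_\ell)^\Pi$.*

*Proof.* (a) See [Del], 4.1 and 4.3. (b) See [Gab]. (c) These are the main results of [CHT]. ∎

**Lemma 2.2.** *Let $Y$ and $H$ be as above, with $m\ge2$. For almost all $\ell$, the form $(x,y)\mapsto x\cdot y\cdot H^{m-2}$ on $\mathrm H^2(Y,\mathbf Z_\ell)$ is unimodular.*

*Proof.* We may replace $H$ by a multiple. By Theorem 2.1 (b), we may assume that all cohomology groups below are torsion-free. The weak Lefschetz theorem reduces us to $m\le3$, and the case $m=2$ is Poincaré duality.

Let $m=3$. Take a Lefschetz pencil in $|H|$, with smooth members parametrised by $U$, and put $M=\mathrm H^2(Y_u,\mathbf Z_\ell)$. By weak Lefschetz with coefficients $\mathbf F_\ell$, the module $\mathrm H^2(Y,\mathbf Z_\ell)$ is a direct summand of $M$. By Theorem 2.1 (a) it therefore equals $M^\Pi$. The form in question is the restriction of the unimodular intersection form of $M$.

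For almost all $\ell$, Theorem 2.1 (c) gives
$$M/\ell=(M^\Pi/\ell)\oplus W,$$
where $W$ is a sum of non-trivial simple $\Pi$-modules. Pairing with an invariant vector is a $\Pi$-homomorphism to $\mathbf F_\ell$, so it vanishes on $W$. The decomposition is thus orthogonal, and the form is non-degenerate on $M^\Pi/\ell$. ∎

**Proposition 2.3.** *Let $(\mathscr F,i)$ be either $(T_\ell\mathscr A,1)$ or, if $d\ge2$, $(\mathbf Z_\ell,2)$. Consider cup product with $L^{d-i}$,*
$$\lambda^j:\mathrm H^j(\bar X,\mathscr F)\to\mathrm H^{j+2d-2i}(\bar X,\mathscr F).$$
*Then*
$$N_\ell(\mathscr F):=|\ker\lambda^i|\cdot|\operatorname{coker}\lambda^i|\cdot|\operatorname{Tors}\ker\lambda^{i+1}|$$
*is finite for all $\ell$ and equal to $1$ for almost all $\ell$.*

*Proof.* For $(\mathbf Z_\ell,2)$ this follows from Theorem 2.1 (a), (b), Lemma 2.2 and Poincaré duality.

In the other case, let $\pi:Y\to\bar X$ be the total space of $\mathscr A^\vee$, of relative dimension $g\geq1$. Then $\mathrm R^1\pi_*\mathbf Z_\ell=\mathscr F$. As $X$ is normal, $\pi$ is projective ([Ray70], XI.1.4). Choose a symmetric, relatively ample line bundle $\Theta$ which is trivial on the zero section. For large $c$, the class $H=\Theta+c\,\pi^*L$ is ample.

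Let $\Lambda=\mathbf Q_\ell$. If $\ell$ is so large that $1,2,\dots,2^{2g}$ are distinct modulo $\ell$, we also allow $\Lambda=\mathbf Z_\ell$. Multiplication by $2$ acts on $\mathrm R^b\pi_*\Lambda$ as $2^b$. Hence the Leray spectral sequence degenerates and splits into eigenspaces of $[2]^*$:
$$\mathrm H^j(Y,\Lambda)=\bigoplus_b\mathrm H^{j-b}(\bar X,\mathrm R^b\pi_*\Lambda).$$
By Theorem 2.1 (b), the groups $\mathrm H^*(\bar X,\mathscr F)$ are therefore torsion-free for almost all $\ell$.

Let $x,y\in\mathrm H^2(Y,\Lambda)$ lie in the summands of index $1$ and $b$ respectively. Then $[2]^*$ multiplies
$$x\cdot y\cdot\Theta^a\cdot(\pi^*L)^{g+d-2-a}$$
by $2^{1+b+2a}$, whereas it acts on the top cohomology as $2^{2g}$. Since $0\le b\le2$, the product vanishes unless $b=1$ and $a=g-1$. So for every $y\in \mathrm H^2(Y,\Lambda)$,
$$x\cdot y\cdot H^{g+d-2}=\binom{g+d-2}{g-1}c^{d-1}\;\lambda^1(x)\cdot y\cdot\Theta^{g-1}.\tag{2.1}$$

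By (2.1) and Theorem 2.1 (a), the map $\lambda^1\otimes\mathbf Q_\ell$ is injective. Its source and target have the same dimension, by Poincaré duality and because $\mathscr A$ and $\mathscr A^\vee$ are isogenous. So it is bijective, and $N_\ell(\mathscr F)$ is finite.

By (2.1) and Lemma 2.2, the map $\lambda^1$ is injective modulo $\ell$ for almost all $\ell$. It is then an isomorphism of free modules of equal rank, and $N_\ell(\mathscr F)=1$. ∎

## 3 The Cassels–Tate pairing

### 3.1 Construction

Let $(\mathscr F,\mathscr G,i)$ be one of
$$(T_\ell\mathscr A,\;T_\ell\mathscr A^\vee,\;1),\qquad(\mathbf Z_\ell(1),\;\mathbf Z_\ell(1),\;2),$$
with $i\le d$. In both cases $\mathscr F$ and $\mathscr G$ are pure of weight $-i$, and there is a perfect pairing $\mathscr F\times\mathscr G\to\mathbf Z_\ell(i)$. Fix $n$ and put
$$S(\mathscr F)=\mathrm H^i(X_n,\mathscr F\otimes\mathbf Q_\ell/\mathbf Z_\ell).$$

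**Lemma 3.1.** *(a) The boundary map $\delta$ induces an isomorphism $S(\mathscr F)_{\rm nd}\cong\operatorname{Tors}\mathrm H^{i+1}(X_n,\mathscr F)$.*

*(b) The group $S(\mathscr F)_{\rm nd}$ equals $Ш(\mathscr A/X_n)[\ell^\infty]_{\rm nd}$ if $i=1$, and $\mathrm{Br}(X_n)[\ell^\infty]_{\rm nd}$ if $i=2$.*

*Proof.* (a) In the exact sequence
$$\mathrm H^i(X_n,\mathscr F)\otimes\mathbf Q_\ell\to S(\mathscr F)\xrightarrow{\ \delta\ }\operatorname{Tors}\mathrm H^{i+1}(X_n,\mathscr F)\to0,$$
the first group is divisible and the last is finite.

(b) By the Kummer sequence, $S(\mathscr F)$ surjects onto $Ш(\mathscr A/X_n)[\ell^\infty]$ or $\mathrm{Br}(X_n)[\ell^\infty]$. The kernel is $\mathscr A(X_n)\otimes\mathbf Q_\ell/\mathbf Z_\ell$ or $\operatorname{Pic}(X_n)\otimes\mathbf Q_\ell/\mathbf Z_\ell$, and both are divisible. ∎

Poincaré duality ([Mil80], VI.11.2), combined with duality for the Galois group of a finite field, gives a perfect pairing of a discrete with a compact group:
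$$S(\mathscr F)\times\mathrm H^{2d+1-i}(X_n,\mathscr G(d-i))\to\mathrm H^{2d+1}(X_n,\mathbf Q_\ell/\mathbf Z_\ell(d))\overset{\rm tr}{\cong}\mathbf Q_\ell/\mathbf Z_\ell.\tag{3.1}$$

**Definition 3.2.** For $a\in S(\mathscr F)$ and $b\in S(\mathscr G)$, put
$$\langle a,b\rangle_L=\operatorname{tr}(a\cup\delta b\cup L^{d-i}).$$

This vanishes if $b$ is divisible, since then $\delta b=0$. It vanishes if $a$ is divisible, since $\delta b$ is torsion. By Lemma 3.1 (b) it induces a pairing on the $\ell$-primary Tate–Shafarevich or Brauer groups. The sum over all $\ell$ is the pairing of Theorem A.

If $i=1$ and $C\subset X$ is a smooth curve of class $L^{d-1}$, the projection formula identifies $\langle a,b\rangle_L$ with the pairing of $a|_C$ and $b|_C$ on $C$.

**Lemma 3.3.** *Define $\langle b,a\rangle_L$ using the transposed pairing $\mathscr G\times\mathscr F\to\mathbf Z_\ell(i)$. Then $\langle a,b\rangle_L=(-1)^{i+1}\langle b,a\rangle_L$.*

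*Proof.* Represent $a$ and $b$ by classes with coefficients modulo $\ell^m$. Let $\beta$ be the Bockstein operator associated with the coefficients modulo $\ell^{2m}$. Then
$$\langle a,b\rangle_L=\ell^{-m}\operatorname{tr}(a\cup\beta b\cup L^{d-i}).$$
The map $\mathrm H^{2d+1}(X_n,\mathbf Z/\ell^m(d))\to\mathrm H^{2d+1}(X_n,\mathbf Z/\ell^{2m}(d))$ is injective, so $\beta$ vanishes on $\mathrm H^{2d}(X_n,\mathbf Z/\ell^m(d))$. As $\beta$ is a derivation and $\beta L=0$, we get
$$\beta a\cup b\cup L^{d-i}+(-1)^i\,a\cup\beta b\cup L^{d-i}=0.$$
Finally $\beta a\cup b=b\cup\beta a$, because $i(i+1)$ is even. ∎

### 3.2 The kernels

**Lemma 3.4.** *Let $u:P\to Q$ be a $\varphi$-equivariant homomorphism with finite kernel and cokernel. Then the order of $\ker(P_\varphi\to Q_\varphi)$ divides $|\ker u|\cdot|\operatorname{coker}u|$.*

*Proof.* Let $I$ be the image of $u$. The kernel of $P_\varphi\to I_\varphi$ is a quotient of $(\ker u)_\varphi$. The kernel of $I_\varphi\to Q_\varphi$ is a quotient of $(\operatorname{coker}u)^\varphi$. ∎

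**Theorem 3.5.** *For every $n$, the right kernel of $\langle\ ,\ \rangle_L$ in $S(\mathscr G)_{\rm nd}$ has order dividing $N_\ell(\mathscr G)$. The left kernel in $S(\mathscr F)_{\rm nd}$ has order dividing $N_\ell(\mathscr F)$.*

*Proof.* By Lemma 3.3 it suffices to treat the right kernel. By Lemma 3.1 (a) and the perfectness of (3.1), the map $\delta$ embeds it in the kernel of
$$\lambda=\cup L^{d-i}:\ \mathrm H^{i+1}(X_n,\mathscr G)\to\mathrm H^{2d+1-i}(X_n,\mathscr G(d-i)).$$
Let $\varphi$ be the Frobenius of $\mathbf F_{q^n}$. The map $\lambda$ is the middle arrow of a morphism from the Hochschild–Serre sequence
$$0\to\mathrm H^i(\bar X,\mathscr G)_\varphi\to\mathrm H^{i+1}(X_n,\mathscr G)\to\mathrm H^{i+1}(\bar X,\mathscr G)^\varphi\to0$$
to the corresponding sequence for $\mathscr G(d-i)$ in degree $2d+1-i$. The outer arrows are induced by $\lambda^i$ and $\lambda^{i+1}$.

By Lemma 3.4, the kernel of the left arrow has order dividing $|\ker\lambda^i|\cdot|\operatorname{coker}\lambda^i|$.

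The space $\mathrm H^{i+1}(\bar X,\mathscr G)\otimes\mathbf Q_\ell$ is pure of weight $1$ ([Del], 3.3), so it has no non-zero $\varphi$-invariants. The kernel of the right arrow therefore lies in $\operatorname{Tors}\ker\lambda^{i+1}$.

The snake lemma gives the claim. ∎

*Proof of Theorem A.* Take $N=\prod_\ell N_\ell(\mathscr F)N_\ell(\mathscr G)$. It is finite by Proposition 2.3, applied to both $\mathscr A$ and $\mathscr A^\vee$ if $i=1$. It is defined over $\bar k$, so it does not depend on $n$. Now apply Theorem 3.5 and Lemma 3.1 (b). ∎

For $d=i$ the maps $\lambda^j$ are identities, so $N=1$, as in the classical theorems.

**Corollary 3.6.** *Let $\ell\nmid 2Np$. If $\mathscr A$ is principally polarised, then for every $n$ the group $Ш(\mathscr A/X_n)[\ell^\infty]_{\rm nd}$ has the form $M\oplus M$. The same holds for $\mathrm{Br}(X_n)[\ell^\infty]_{\rm nd}$ if $d\geq 2$.*

*Proof.* The pairing on coefficients is alternating for $i=1$ and symmetric for $i=2$. By Lemma 3.3, $\langle\ ,\ \rangle_L$ is antisymmetric in both cases, and hence alternating since $\ell$ is odd. It is perfect by Theorem 3.5. ∎

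## 4 Failure of exact duality

The following computation for constant Abelian schemes is in the spirit of [Mil68].

**Lemma 4.1.** *Assume that $\mathbf{Pic}^\tau_{X/k}$ is a finite group scheme, with Cartier dual $G$. For every Abelian variety $B/k$,*
$$B(X)=B(k),\qquad \mathrm H^1(X,B)=\operatorname{Hom}_k(G,B).$$

*Proof.* The Albanese variety of $X$ is zero. So $B(\bar X)=B(\bar k)$, which is a divisible torsion group. The group $\mathrm H^1(\bar X,B)$ is torsion ([Kel], Proposition 4.1). The flat Kummer sequence therefore gives
$$\mathrm H^1(\bar X,B)=\varinjlim_m\mathrm H^1_{\rm fppf}(\bar X,B[m]).$$
For a finite commutative group scheme $Q/\bar k$, one has (see [Mil80], III.4)
$$\mathrm H^1_{\rm fppf}(\bar X,Q)=\operatorname{Hom}(Q^D,\mathbf{Pic}_{\bar X/\bar k})=\operatorname{Hom}_{\bar k}(G,Q).$$
Hence $\mathrm H^1(\bar X,B)=\operatorname{Hom}_{\bar k}(G,B)$. Now $\mathrm H^1(k,B(\bar k))=0$ by Lang's theorem, and $\mathrm H^2(k,B(\bar k))=0$ since $k$ has cohomological dimension $1$. The Hochschild–Serre spectral sequence finishes the proof. ∎

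### 4.1 Prescribing both Tate–Shafarevich groups

**Lemma 4.2 (Godeaux–Serre).** *For every finite group $\Gamma$ and every $d\ge2$, there is a smooth complete intersection $Y/k$ of dimension $d$ on which $\Gamma$ acts freely.*

*Proof.* We follow [Ser], §20. Let $\Gamma$ act linearly on a projective space $P$ so that the non-free locus has codimension greater than $d$. A sum of sufficiently many regular representations will do.

Cut $P/\Gamma$ successively by $\dim P-d$ hypersurfaces. By [Poo], Theorem 1.2, each can be chosen over $k$ so that the section is smooth over the free locus and the hypersurface contains no component of what remains of the non-free locus. The last section misses the non-free locus. Let $Y$ be its preimage in $P$. ∎

Such a $Y$ is geometrically connected, with $\mathrm H^1(Y,\mathscr O_Y)=0$ and $\operatorname{Pic}(\bar Y)$ torsion-free ([SGA7], XI). Hence $\mathbf{Pic}^\tau_{Y/k}=0$.

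Put $X=Y/\Gamma$. For a $\mathbf Z[\Gamma]$-lattice $\Lambda$ and an Abelian variety $B/k$, let
$$\mathscr A(\Lambda,B)=\big(Y\times(\Lambda\otimes_{\mathbf Z}B)\big)/\Gamma.$$
This is an Abelian scheme over $X$. Its dual is $\mathscr A(\Lambda^\vee,B^\vee)$, where $\Lambda^\vee=\operatorname{Hom}(\Lambda,\mathbf Z)$.

**Lemma 4.3.** *One has $Ш(\mathscr A(\Lambda,B)/X)=\mathrm H^1(\Gamma,\Lambda\otimes B(k))$.*

*Proof.* The Abelian scheme becomes constant on $Y$. By Lemma 4.1 it has $\mathrm H^0=\Lambda\otimes B(k)$ and $\mathrm H^1=0$ there. Apply the Hochschild–Serre spectral sequence for $Y\to X$. ∎

The next lemma is known; compare [MS].

**Lemma 4.4.** *Every cyclic group of sufficiently large order is $B(k)$ for some Abelian variety $B/k$.*

*Proof.* By [BCLPS], every sufficiently large integer is $|B(k)|$ for a simple ordinary $B/k$. The Frobenius $F$ of such a $B$ has distinct eigenvalues. So for each prime $r$ dividing $|B(k)|$, including $r=p$, the rational Tate module of $B(\bar k)$ is a cyclic $\mathbf Q_r[F]$-module.

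After a separable isogeny, each of these Tate modules $T_r$ is a cyclic $\mathbf Z_r[F]$-module. The order of $B(k)$ is unchanged, and $B(k)[r^\infty]\cong T_r/(F-1)T_r$ is now cyclic. ∎

*Proof of Theorem B.* Choose a prime $r\ge5$ with $r\equiv1$ modulo $|G_1||G_2|$, and let $\Gamma=\mathrm{SL}_2(\mathbf F_r)$. Its order is divisible by $|G_1||G_2|$. It is perfect and has trivial Schur multiplier. By universal coefficients, $\mathrm H^2(\Gamma,M)=0$ for every trivial $\Gamma$-module $M$.

Let $I\subset\mathbf Z[\Gamma]$ be the augmentation ideal. Tensor the sequences
$$0\to I\to\mathbf Z[\Gamma]\to\mathbf Z\to0,\qquad 0\to\mathbf Z\to\mathbf Z[\Gamma]\to I^\vee\to0$$
with a trivial module $M$. Since $\mathbf Z[\Gamma]\otimes M$ has no Tate cohomology, we obtain
$$\mathrm H^1(\Gamma,I\otimes M)=M/|\Gamma|M,\qquad\mathrm H^1(\Gamma,I^\vee\otimes M)=\mathrm H^2(\Gamma,M)=0.\tag{4.1}$$

Write $G_j$ as a product of cyclic groups $\mathbf Z/m$, and choose a large prime $s\nmid|\Gamma|$. For each factor, Lemma 4.4 gives an Abelian variety whose group of points is $\mathbf Z/ms$. Their product $B_j$ satisfies $B_j(k)/|\Gamma|B_j(k)\cong G_j$. Put
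$$\mathscr A=\mathscr A(I,B_1)\times\mathscr A(I^\vee,B_2^\vee),\qquad\text{so that}\qquad\mathscr A^\vee=\mathscr A(I^\vee,B_1^\vee)\times\mathscr A(I,B_2).$$
Lemma 4.3 and (4.1) give $Ш(\mathscr A/X)\cong G_1$ and $Ш(\mathscr A^\vee/X)\cong G_2$. ∎

**Remark 4.5.** Odd exceptional primes do occur in Corollary 3.6. Let $E/k$ be an elliptic curve and $\ell$ an odd prime dividing $|E(k)|$ exactly once. Take $\Gamma=\mathbf Z/\ell$ and $\Lambda=\mathbf Z$. By Lemma 4.3, the constant elliptic curve $E\times X$ has Tate–Shafarevich group $\operatorname{Hom}(\Gamma,E(k))\cong\mathbf Z/\ell$.

### 4.2 The $p$-primary part

**Lemma 4.6.** *There is an Abelian fourfold $B/\bar{\mathbf F}_p$ such that the $p$-operation is nilpotent with Jordan blocks of sizes $(3,1)$ on $\operatorname{Lie}B$, and of sizes $(2,2)$ on $\operatorname{Lie}B^\vee$.*

*Proof.* Label the elements of $\mathbf Z/8$, in order, by the letters $f,f,f,v,v,f,v,v$. Define a Dieudonné module $M$ with basis $(e_j)_{j\in\mathbf Z/8}$ by
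$$\begin{aligned}Fe_j&=e_{j+1},& Ve_{j+1}&=pe_j&&\text{if $j$ has label $f$},\\ Fe_j&=pe_{j+1},& Ve_{j+1}&=e_j&&\text{if $j$ has label $v$}.\end{aligned}$$
Since $F^8e_j=p^4e_j$, all slopes are $1/2$. So $M$ is the covariant Dieudonné module of an Abelian variety $B$ isogenous to the fourth power of a supersingular elliptic curve.

The space $\operatorname{Lie}B$ with its $p$-operation is $M/VM$ with the operator $F$. It has as a basis the $e_j$ with label $f$. The operator $F$ sends $e_j$ to $e_{j+1}$ if $j+1$ has label $f$, and to zero otherwise. The Jordan blocks therefore correspond to the runs of $f$ in the cyclic word, which have lengths $3$ and $1$.

In the dual basis, the Dieudonné module of $B^\vee$ has the same description with $f$ and $v$ interchanged. The runs of $v$ have lengths $2$ and $2$. ∎

*Proof of Theorem C.* Consider the commutative restricted Lie algebra over $\mathbf F_p$ with basis $x,x^{[p]}$ and relation $x^{[p^2]}=0$. Let $G$ be the corresponding group scheme of height one.

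By Raynaud's form of the Godeaux–Serre construction ([Ray79], 4.2), every finite commutative group scheme over $\bar{\mathbf F}_p$ is $\mathbf{Pic}^\tau$ of a smooth projective connected surface. Choose such a surface $X$ with $\mathbf{Pic}^\tau_X\cong G^D$, and choose $B$ as in Lemma 4.6. Let $\mathbf F_q$ be a field of definition for $X$, for $B$ and for this isomorphism. Put $\mathscr A=B\times X$.

By Lemma 4.1 and the equivalence between groups of height one and restricted Lie algebras,
$$Ш(\mathscr A/X_n)=\operatorname{Hom}_{\mathbf F_{q^n}}(G,B)=\{\,y\in\operatorname{Lie}B\otimes\mathbf F_{q^n}: y^{[p^2]}=0\,\}.$$
This is the kernel of a semilinear operator over a perfect field, so its dimension can be computed over $\bar{\mathbf F}_p$. By Lemma 4.6 the dimension is $2+1=3$. For $B^\vee$ it is $2+2=4$. ∎
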